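\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\EH}{\mathcal{E}^{\mathrm{H}}_N}
\newcommand{\Enls}{\mathcal{E}^{\mathrm{nls}}}
\newcommand{\eH}{e^{\mathrm{H}}_N}
\newcommand{\enls}{e^{\mathrm{nls}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short derivation of NLS theory in 2D]{A short derivation of NLS theory for two-dimensional attractive Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

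\begin{document}

\begin{abstract}
We give a short proof of a theorem of Junge and Visconti on trapped two-dimensional Bose gases with possibly attractive interactions: the system is stable of second kind, and its ground state energy and ground states converge to those of a non-linear Schr\"odinger (NLS) functional. The proof conditions on the positions of a suitable number of particles, which is selected by a telescoping sum. It needs neither a localisation in momentum space nor a quantitative quantum de Finetti theorem. All interaction ranges $\ell_N\to0$ with $|\log\ell_N|=o(N)$ are treated at once, and the Hartree energy is shown to be accurate to order $(|\log\ell_N|/N)^{1/2}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns a trapped gas of $N\geq2$ bosons in the plane, with Hamiltonian
\begin{equation*}
H_N=\sum_{i=1}^Nh_{x_i}+\frac1{N-1}\sum_{1\leq i<j\leq N}w_N(x_i-x_j),\qquad h=-\Delta+V.
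\end{equation*}
It acts on the space $\mfH^N$ of symmetric functions in $L^2((\R^2)^N)$, and we write $\mfH=L^2(\R^2)$. Our hypotheses are the following.

\begin{assumption}\label{ass}
We have $w_N=\ell_N^{-2}w(\cdot/\ell_N)$, where $w$ is real, even, and belongs to $L^1(\R^2)\cap L^{1+\eta}(\R^2)$ for some $\eta>0$. The range $\ell_N\in(0,1]$ is a fixed sequence such that
\begin{equation*}
\ell_N\to0\qquad\text{and}\qquad L_N\coloneqq1+|\log\ell_N|=o(N).
\end{equation*}
The trap $V\geq0$ is locally integrable, and $V(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

This includes the polynomial scalings $\ell_N=N^{-\beta}$ with $\beta>0$ and the exponential scalings $\ell_N=e^{-N^\kappa}$ with $0<\kappa<1$. By the H\"older and Sobolev inequalities, $w_N$ is infinitesimally form bounded with respect to $-\Delta$. For each $N$, the quadratic form of $H_N$ on smooth compactly supported functions is therefore bounded from below and closable. The resulting operator has compact resolvent, and its form domain consists of the symmetric $\Psi\in H^1$ with $\int V(x_1)|\Psi|^2<\infty$.

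The energy per particle of a pure condensate $u^{\otimes N}$ is the Hartree functional
\begin{equation*}
\EH[u]=\langle u,hu\rangle+\frac12\int_{\R^2}(w_N*|u|^2)|u|^2.
\end{equation*}
Letting the range shrink to zero leads to the NLS functional
\begin{equation*}
\Enls[u]=\langle u,hu\rangle+\frac a2\int_{\R^2}|u|^4,\qquad a=\int_{\R^2}w.
\end{equation*}
How much attraction these functionals can sustain is decided by the best constant $a^*>0$ in the Gagliardo--Nirenberg inequality \cite{Weinstein}
\begin{equation}\label{eq:GN}
\frac{a^*}2\|u\|_4^4\leq\|u\|_2^2\,\|\nabla u\|_2^2,\qquad u\in H^1(\R^2).
\end{equation}
With $w_-=\max(-w,0)$, both are coercive as soon as
\begin{equation}\label{eq:subcritical}
\theta\coloneqq1-\frac1{a^*}\int_{\R^2}w_->0.
\end{equation}
The many-body problem is harder, because correlated states might collapse even though product states do not. One has to show that \eqref{eq:subcritical} implies stability of second kind, $H_N\geq-CN$, and that correlations do not lower the energy at leading order.

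Lewin, Nam and Rougerie \cite{LNR16,LNR17} did this for polynomial scalings with $\beta$ below a threshold depending on the trap, and Nam and Rougerie \cite{NR} reached all $\beta<1$. Junge and Visconti \cite{JV} then covered every $\beta>0$ and every $\kappa<1$. At $\kappa=1$ one enters the Gross--Pitaevskii regime, where short-range correlations affect the coupling constant; see \cite{LSY} for repulsive interactions. The theorem of \cite{JV} has since served as an input for the focusing dynamics \cite{Reichmann} and for the binding energy of point-interacting bosons \cite{FS}.

To our knowledge, the proof in \cite{JV} is the only one available. It cuts the one-body space into energy shells and decomposes the wavefunction according to the occupation numbers of the shells. It then estimates the interaction between shells case by case, and applies the quantitative quantum de Finetti theorem of \cite{BH,LiSmith} in each remaining sector. Potentials that are not purely attractive require a further argument from \cite{Rougerie}.

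Our aim is to replace these steps by one elementary estimate on the marginals of $|\Psi|^2$. Stability and the convergence of the energy follow from it in a few lines, whatever the sign of $w$ and whatever the scaling. The qualitative de Finetti theorem of St{\o}rmer and Hudson--Moody enters only at the end, to describe the limits of the density matrices.

\section{Main result}

\subsection{Notations}

We write $\Sph$ for the unit sphere of $\mfH$ and $\|\phi\|_{H^1}^2=\|\phi\|_2^2+\|\nabla\phi\|_2^2$. Expectations of $h$ are understood as quadratic forms, equal to $+\infty$ outside the form domain. For a normalised $\Psi\in\mfH^N$ and a real function $U\in L^1(\R^2)$, let
\begin{equation*}
\gamma_\Psi^{(k)}=\Tr_{k+1\to N}|\Psi\rangle\langle\Psi|,\qquad
\langle h\rangle_\Psi=\Tr\big(h\gamma^{(1)}_\Psi\big),\qquad
\langle U\rangle_\Psi=\int U(x_1-x_2)|\Psi|^2,
\end{equation*}
so that $\langle\Psi,H_N\Psi\rangle/N=\langle h\rangle_\Psi+\frac12\langle w_N\rangle_\Psi$. We set $U^{(\ell)}=\ell^{-2}U(\cdot/\ell)$. For $u\in\Sph$, define
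\begin{equation*}
g_u(z)=\int_{\R^2}|u(y+z)|^2|u(y)|^2\dd y,\qquad D(U,u)=\int_{\R^2}Ug_u,
\end{equation*}
so that $\EH[u]=\langle u,hu\rangle+\frac12D(w_N,u)$. The Cauchy--Schwarz inequality and \eqref{eq:GN} give
\begin{equation}\label{eq:g}
0\leq g_u(z)\leq g_u(0)=\|u\|_4^4\leq\frac2{a^*}\langle u,hu\rangle.
\end{equation}
The letter $C$ stands for positive constants that do not depend on $N$.

\subsection{Statement of the main result}

Let $e_N$ be the lowest eigenvalue of $H_N/N$, and let $\eH$ and $\enls$ be the infima of $\EH$ and $\Enls$ over normalised functions in the form domain of $h$. The following statement contains the main theorem of \cite{JV}.

\begin{theorem}[Convergence to NLS theory]\label{th:main}
Under Assumption~\ref{ass} and the condition \eqref{eq:subcritical},
\begin{equation*}
\boxed{\lim_{N\to\infty}e_N=\enls>-\infty}\qquad\text{and}\qquad\boxed{H_N\geq-CN.}
\end{equation*}
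More precisely, there are constants $c,C'>0$, depending only on $w$ and $V$, such that
\begin{equation}\label{eq:quantitative}
H_N\geq\frac\theta2\sum_{i=1}^Nh_{x_i}-N\qquad\text{and}\qquad0\leq\eH-e_N\leq C'\sqrt{\frac{L_N}N}
\end{equation}
whenever $L_N\leq cN$.

Furthermore, every sequence $(\Psi_N)_N$ of normalised ground states of $H_N$ has a subsequence along which
\begin{equation}\label{eq:states}
\Tr\left|\gamma_{\Psi_N}^{(k)}-\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\mu(u)\right|\to0\qquad\text{for all }k\geq1,
\end{equation}
where $\mu$ is a Borel probability measure supported on the minimisers of $\Enls$. When there is only one minimiser $u_0$ up to a phase, the whole sequence $\gamma_{\Psi_N}^{(k)}$ tends to $|u_0^{\otimes k}\rangle\langle u_0^{\otimes k}|$ in trace norm, for every $k$.
\end{theorem}

\noindent\textit{Remarks.}
\begin{enumerate}
\item By \eqref{eq:quantitative}, the stability constant is $C=1$ for all large $N$. The choice of scaling affects it only through finitely many values of $N$. This residual dependence is unavoidable: if $w\leq0$ is nonzero, then $-2\Delta+w$ has a negative eigenvalue, so that $e_2\to-\infty$ as $\beta\to\infty$.
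\item The bounds \eqref{eq:quantitative} do not use $L_N=o(N)$. Stability therefore also holds for $\ell_N=e^{-bN}$ with $b>0$ small enough. By the diamagnetic inequality, it persists in an external magnetic field.
\item The condition \eqref{eq:subcritical} is used only to obtain \eqref{eq:hartree_stable} below. It may thus be replaced by the weaker Hartree stability condition of \cite{LNR16}.
\end{enumerate}

\subsection{Strategy of the proof}

Product states give $e_N\leq\eH$, so what is needed is a lower bound. Regard $|\Psi|^2$ as the law of $N$ random points. Once the positions $Z$ of $n-1$ of them are revealed, a further point has a conditional density, which we write as $u_Z^2$. The functions $u_Z$ will be our Hartree trial states. The two averages
\begin{equation*}
I_n=4\,\mathbb{E}\|\nabla u_Z\|_2^2\qquad\text{and}\qquad Q_n=\mathbb{E}\|u_Z\|_4^4
\end{equation*}
increase with $n$ and stay below $C\langle h\rangle_\Psi$. For some $n$, both increments are therefore at most $C\langle h\rangle_\Psi/N$. These increments are squared distances, which measure how far two further points are from being independent given $Z$. Together they control, in an $H^1$ sense, the error made on the law of $x_1-x_2$ by treating the two points as conditionally independent. This gives our main estimate.

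\begin{proposition}[Conditioning estimate]\label{prop:main}
Let $N\geq2$ and let $\Psi\in\mfH^N$ be normalised, with $\langle h\rangle_\Psi<\infty$. There is a Borel probability measure $\nu$ on $\Sph$ such that
\begin{equation}\label{eq:one_body}
\int\langle u,hu\rangle\dd\nu(u)\leq\langle h\rangle_\Psi
\end{equation}
and such that, for all real $U\in L^1(\R^2)$ and $M\geq0$ with $|U|\leq M(1-\Delta)$ as quadratic forms,
\begin{equation}\label{eq:two_body}
\left|\langle U\rangle_\Psi-\int D(U,u)\dd\nu(u)\right|\leq C\big(1+\langle h\rangle_\Psi\big)\left(\frac MN+\sqrt{\frac{\|U\|_1M}N}\right).
\end{equation}
The constant $C$ is universal.
\end{proposition}

The error is linear in $\langle h\rangle_\Psi$. It can thus be absorbed by the one-body energy, with no a priori bound and no separation of length scales. For $U=w_N$, the constant $M$ is only logarithmic in the range.

\begin{lemma}[Logarithmic estimate]\label{lem:log}
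There is a constant $C_w$, depending only on $w$, such that $|w^{(\ell)}|\leq C_w(1+|\log\ell|)(1-\Delta)$ for all $0<\ell\leq1$.
\end{lemma}

To pass from the Hartree functional to the NLS functional, we use the following fact.

\begin{lemma}\label{lem:delta}
For every $U\in L^1(\R^2)$ and $T>0$, we have $D(U^{(\ell)},u)\to\|u\|_4^4\int U$ as $\ell\to0$, uniformly over $u\in\Sph$ with $\langle u,hu\rangle\leq T$.
\end{lemma}

Finally, for \eqref{eq:states} alone, we quote a standard structure theorem \cite{Stormer,HM}; see also \cite[Section~2]{LNR14}.

\begin{theorem}[St{\o}rmer, Hudson--Moody]\label{th:deFinetti}
For $k\geq1$, let $\gamma^{(k)}\geq0$ be an operator of trace one on $\mfH^k$, and suppose that $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$ for all $k$. Then there is a Borel probability measure $\mu$ on $\Sph$ such that $\gamma^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\mu(u)$ for all $k$.
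\end{theorem}

Several of the ideas above come from earlier work. Kiessling \cite{Kiessling} derived Hartree theory by reading the kinetic energy as the Fisher information of $|\Psi|^2$, whose behaviour under taking marginals goes back to \cite{HO,Carlen}. Conditioning on a number of variables chosen by the pigeonhole principle is the mechanism of \cite{RT,BH,BGK}, where the monotone quantity is an entropy. Related increments along the hierarchy of marginals appear in the study of propagation of chaos \cite{Lacker,Wang}. Lemma~\ref{lem:log} is a form of the Moser--Trudinger inequality and is also used in \cite{Reichmann}, while Lemma~\ref{lem:delta} is essentially \cite[Lemma~7]{LNR17}; we include proofs of both. Our use of Theorem~\ref{th:deFinetti} follows \cite{LNR14}. What we believe to be new is Proposition~\ref{prop:main}, and in particular the replacement of the entropy by the pair $(I_n,Q_n)$, which scales like the kinetic energy.

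\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec:proof} deduces Theorem~\ref{th:main} from the statements above. The two lemmas are proved in Section~\ref{sec:lemmas}, and Proposition~\ref{prop:main} in Section~\ref{sec:main_estimate}.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection*{The one-body problem}
By \eqref{eq:g} and \eqref{eq:subcritical}, every $u\in\Sph$ in the form domain of $h$ satisfies
\begin{equation}\label{eq:hartree_stable}
\tfrac12D(w_N,u)\geq-(1-\theta)\langle u,hu\rangle.
\end{equation}
Hence $\EH[u]\geq\theta\langle u,hu\rangle$. Letting $N\to\infty$ and using Lemma~\ref{lem:delta}, we also get $\Enls[u]\geq\theta\langle u,hu\rangle$. By \eqref{eq:g}, a fixed trial function gives $\eH,\enls\leq E$ for some $E>0$ depending only on $w$ and $V$. Both infima may therefore be restricted to
\begin{equation*}
\cB=\{u\in\Sph:\langle u,hu\rangle\leq2E/\theta\}.
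\end{equation*}
On this set $\EH\to\Enls$ uniformly, by Lemma~\ref{lem:delta}. Thus $\eH\to\enls\geq0$.

\subsection*{Stability}
Suppose that $L_N\leq N$. Let $\Psi$ be normalised with $\langle h\rangle_\Psi<\infty$, and let $\nu$ be the measure of Proposition~\ref{prop:main}. Applying \eqref{eq:two_body} with $U=w_N$ and $M=C_wL_N$, as Lemma~\ref{lem:log} allows, we find
\begin{equation}\label{eq:lower}
\frac{\langle\Psi,H_N\Psi\rangle}N\geq\langle h\rangle_\Psi+\frac12\int D(w_N,u)\dd\nu(u)-\varepsilon_N\big(1+\langle h\rangle_\Psi\big),
\end{equation}
where $\varepsilon_N=C_0\sqrt{L_N/N}$ and $C_0>0$ depends only on $w$. By \eqref{eq:hartree_stable} and \eqref{eq:one_body}, the right-hand side is at least
\begin{equation*}
(\theta-\varepsilon_N)\langle h\rangle_\Psi-\varepsilon_N.
\end{equation*}
Put $c=\min\{1,\theta^2/(4C_0^2)\}$. If $L_N\leq cN$, then $\varepsilon_N\leq\theta/2$, and the first bound in \eqref{eq:quantitative} follows. This covers all but finitely many $N$. Since each $H_N$ is bounded from below, we obtain $H_N\geq-CN$ for all $N$.

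\subsection*{Convergence of the energy}
From now on $L_N\leq cN$, $\Psi_N$ is a ground state, and $\nu_N$ is the corresponding measure. Since $e_N\leq\eH\leq E$, the bound just proved gives
\begin{equation}\label{eq:kinetic}
\langle h\rangle_{\Psi_N}\leq2(E+1)/\theta.
\end{equation}
Inserting \eqref{eq:one_body} and \eqref{eq:kinetic} into \eqref{eq:lower} yields
\begin{equation}\label{eq:sandwich}
\eH\geq e_N\geq\int\EH[u]\dd\nu_N(u)-C\varepsilon_N\geq\eH-C\varepsilon_N,
\end{equation}
with $C$ depending only on $w$ and $V$. This is the second bound in \eqref{eq:quantitative}, and it shows that $e_N\to\enls$.

\subsection*{Convergence of the states}
We first replace $w_N$ by a bounded potential. The function $\EH[u]-\eH$ is nonnegative, and it is at least $\frac\theta2\langle u,hu\rangle$ outside $\cB$. Hence \eqref{eq:sandwich} implies
\begin{equation}\label{eq:tail}
\int_{\Sph\setminus\cB}\langle u,hu\rangle\dd\nu_N(u)\leq C\varepsilon_N\to0.
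\end{equation}
Let $v$ equal $a/\pi$ on the unit disc and $0$ elsewhere. For $r>0$, set
\begin{equation*}
\omega(r)=\sup_{u\in\cB}\big|D(v^{(r)},u)-a\|u\|_4^4\big|.
\end{equation*}
By Lemma~\ref{lem:delta}, $\omega(r)\to0$ as $r\to0$. For fixed $r$, we apply \eqref{eq:two_body} with $U=w_N-v^{(r)}$ and $M=C_wL_N+\|v^{(r)}\|_\infty=o(N)$. In view of \eqref{eq:kinetic}, this gives
\begin{equation}\label{eq:replace}
\limsup_{N\to\infty}\big|\langle w_N-v^{(r)}\rangle_{\Psi_N}\big|\leq\limsup_{N\to\infty}\int\big|D(w_N-v^{(r)},u)\big|\dd\nu_N(u)\leq\omega(r).
\end{equation}
In the last step we used Lemma~\ref{lem:delta} on $\cB$, and \eqref{eq:g} together with \eqref{eq:tail} on its complement.

Next, for each $k$ the sequence $(\gamma^{(k)}_{\Psi_N})_N$ is relatively compact in trace norm. Indeed, the spectral projection $\Pi$ of $h_{x_1}+\dots+h_{x_k}$ on $[0,R]$ has finite rank, and by \eqref{eq:kinetic}
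\begin{equation*}
\Tr\big|\gamma^{(k)}_{\Psi_N}-\Pi\gamma^{(k)}_{\Psi_N}\Pi\big|\leq2\Big(\Tr\big((1-\Pi)\gamma^{(k)}_{\Psi_N}\big)\Big)^{1/2}\leq C\sqrt{k/R}.
\end{equation*}
Along a diagonal subsequence, all the $\gamma^{(k)}_{\Psi_N}$ thus converge in trace norm. Their limits satisfy the hypotheses of Theorem~\ref{th:deFinetti}, so \eqref{eq:states} holds for some probability measure $\mu$ on $\Sph$.

Along this subsequence $\langle v^{(r)}\rangle_{\Psi_N}\to\int D(v^{(r)},u)\dd\mu(u)$, because $v^{(r)}$ is bounded. Moreover $\liminf\langle h\rangle_{\Psi_N}\geq\int\langle u,hu\rangle\dd\mu(u)$, as one sees by replacing $h$ with $\min(h,R)$ and letting $R\to\infty$. In particular, the last integral is finite. Combining these two facts with \eqref{eq:replace}, we get
\begin{equation*}
\enls=\lim_{N\to\infty}e_N\geq\int\Big(\langle u,hu\rangle+\tfrac12D(v^{(r)},u)\Big)\dd\mu(u)-\tfrac12\omega(r).
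\end{equation*}
Now let $r\to0$. Lemma~\ref{lem:delta} and dominated convergence, justified by \eqref{eq:g}, give
\begin{equation*}
\enls\geq\int\Enls[u]\dd\mu(u).
\end{equation*}
Hence $\mu$-almost every $u$ is a minimiser. The minimisers form a closed subset of $\Sph$, since $\langle u,hu\rangle$ is lower semicontinuous and $\|u\|_4$ is continuous on $\cB$ by \eqref{eq:GN}. This set therefore contains the support of $\mu$.

If the minimiser $u_0$ is unique up to a phase, the limit in \eqref{eq:states} equals $|u_0^{\otimes k}\rangle\langle u_0^{\otimes k}|$. The argument applies to any subsequence of $(\Psi_N)_N$, so the whole sequence converges.\qed

\section{Logarithmic estimate and approximation of the delta function}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Let $m\geq2$ be real and $m'=m/(m-1)$. Since $\int_{\R^2}(1+|k|^2)^{-m'}\dd k=\pi(m-1)$, the Hausdorff--Young and H\"older inequalities give, for $\phi\in H^1(\R^2)$ with unitary Fourier transform $\hat\phi$,
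\begin{equation*}
\|\phi\|_{2m}^2\leq\|\hat\phi\|_{2m/(2m-1)}^2\leq\big\|(1+|k|^2)^{-1}\big\|_{m'}\|\phi\|_{H^1}^2\leq\pi m\|\phi\|_{H^1}^2.
\end{equation*}
Therefore
\begin{equation*}
\int_{\R^2}|w^{(\ell)}||\phi|^2\leq\|w^{(\ell)}\|_{m'}\|\phi\|_{2m}^2\leq\pi m\,\ell^{-2/m}\|w\|_{m'}\|\phi\|_{H^1}^2.
\end{equation*}
Choose $m=2+\eta^{-1}+|\log\ell|$. Then $\ell^{-2/m}\leq e^2$. Also $1<m'\leq1+\eta$, so that $\|w\|_{m'}\leq\max\{\|w\|_1,\|w\|_{1+\eta}\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delta}]
H\"older's inequality gives $|\nabla g_u|\leq2\|\nabla u\|_2\|u\|_6^3$. Together with \eqref{eq:g} and the embedding $H^1(\R^2)\subset L^6(\R^2)$, this shows that $|g_u(z)-g_u(0)|\leq C_T\min(1,|z|)$ when $\langle u,hu\rangle\leq T$. Consequently,
\begin{align*}
\left|D(U^{(\ell)},u)-\|u\|_4^4\int U\right|&=\left|\int U(z)\big(g_u(\ell z)-g_u(0)\big)\dd z\right|\\
&\leq C_T\int|U(z)|\min(1,\ell|z|)\dd z,
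\end{align*}
which tends to zero by dominated convergence.
\end{proof}

\section{Proof of the main estimate: Proposition~\ref{prop:main}}\label{sec:main_estimate}

For $1\leq n\leq N$, consider the symmetric probability density
\begin{equation*}
\rho_n(x_1,\dots,x_n)=\int|\Psi|^2\dd x_{n+1}\cdots\dd x_N,
\end{equation*}
and let $\rho_0=1$. We write $x,y\in\R^2$ and $Z\in(\R^2)^{n-1}$, the variable $Z$ being absent when $n=1$. Unless other arguments are displayed, $\rho_{n-1}$ is evaluated at $Z$, $\rho_n$ at $(x,Z)$, and $\rho_{n+1}$ at $(x,y,Z)$. Pointwise statements hold almost everywhere. A quotient is set to zero where its denominator vanishes. This is harmless, since a density vanishes almost everywhere on the set where one of its marginals does.

\subsection*{Step 1: Two bounded sequences}
Since $\Psi\in H^1$, each $\rho_n$ belongs to $W^{1,1}$, and the Cauchy--Schwarz inequality gives
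\begin{equation*}
|\nabla_x\rho_n|^2\leq4\rho_n\int|\nabla_{x_1}\Psi|^2\dd x_{n+1}\cdots\dd x_N.
\end{equation*}
The vector field $s_n=\nabla_x\rho_n/\rho_n$ therefore satisfies $\nabla_x\rho_n=\rho_ns_n$ and
\begin{equation*}
I_n\coloneqq\int\rho_n|s_n|^2\leq4\|\nabla_{x_1}\Psi\|_2^2.
\end{equation*}
Define
\begin{equation*}
u_Z(x)=\sqrt{\rho_n(x,Z)/\rho_{n-1}(Z)},
\end{equation*}
and let $\lambda_n$ be the law of $u_Z\in\Sph$ when $Z$ has density $\rho_{n-1}$. For almost every such $Z$ we have $u_Z\in H^1$ and $\nabla u_Z=\frac12u_Zs_n(\cdot,Z)$, by the chain rule applied to $(u_Z^2+t)^{1/2}-t^{1/2}$ with $t\downarrow0$. It follows that
\begin{equation*}
\int\langle u,hu\rangle\dd\lambda_n(u)=\frac{I_n}4+\int V\rho_1\leq\langle h\rangle_\Psi.
\end{equation*}
So \eqref{eq:one_body} holds for each of the measures $\lambda_n$. By \eqref{eq:g}, we also have
\begin{equation*}
Q_n\coloneqq\int\frac{\rho_n^2}{\rho_{n-1}}=\int\|u\|_4^4\dd\lambda_n(u)\leq\frac2{a^*}\langle h\rangle_\Psi.
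\end{equation*}
Altogether,
\begin{equation}\label{eq:Lambda}
I_n+Q_n\leq\Lambda\coloneqq1+(4+2/a^*)\langle h\rangle_\Psi\qquad(1\leq n\leq N).
\end{equation}

\subsection*{Step 2: The increments are squares}
For $1\leq n\leq N-1$, let
\begin{equation*}
\sigma_n(x,y,Z)=\rho_{n-1}(Z)\,u_Z(x)^2u_Z(y)^2=\rho_n(x,Z)\,u_Z(y)^2.
\end{equation*}
This is what $\rho_{n+1}$ would be if $x$ and $y$ were independent given $Z$. Define two nonnegative functions of $(x,y,Z)$ by
\begin{equation*}
A_n=\rho_{n+1}|s_{n+1}-s_n|^2,\qquad B_n=\frac{(\rho_{n+1}-\sigma_n)^2}{\rho_n}.
\end{equation*}
We claim that
\begin{equation}\label{eq:increments}
\int A_n=I_{n+1}-I_n,\qquad\int B_n=Q_{n+1}-Q_n.
\end{equation}
Both identities follow by expanding the square. For the first, $\int\rho_{n+1}\dd y=\rho_n$, and differentiating this in $x$ gives $\int\rho_{n+1}s_{n+1}\dd y=\rho_ns_n$. Hence
\begin{equation*}
\int\rho_{n+1}|s_n|^2=\int\rho_{n+1}\,s_{n+1}\cdot s_n=I_n.
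\end{equation*}
For the second, $\int\rho_{n+1}^2/\rho_n=Q_{n+1}$ by the symmetry of $\rho_{n+1}$ in $x$ and $y$. Moreover $\int\rho_{n+1}\dd x=\int\sigma_n\dd x=\rho_n(y,Z)$, so that
\begin{equation*}
\int\frac{\rho_{n+1}\sigma_n}{\rho_n}=\int\frac{\sigma_n^2}{\rho_n}=\int\rho_n(y,Z)\,u_Z(y)^2\dd y\dd Z=Q_n.
\end{equation*}

By \eqref{eq:Lambda} and \eqref{eq:increments}, the sum of $\int(A_n+B_n)$ over $1\leq n\leq N-1$ is at most $\Lambda$. We may thus fix an $n$ such that
\begin{equation}\label{eq:pigeonhole}
\int(A_n+B_n)\leq\frac\Lambda{N-1}\leq\frac{2\Lambda}N,
\end{equation}
and we take $\nu=\lambda_n$. This choice does not depend on $U$.

\subsection*{Step 3: The law of the relative position}
For a nonnegative or integrable function $F(x,y,Z)$, write
\begin{equation*}
[F](z)=\int F(y+z,y,Z)\dd y\dd Z,\qquad z\in\R^2.
\end{equation*}
Then $\int[F]=\int F$. When $F$ does not depend on $y$, the function $[F]$ is constant; in particular
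\begin{equation}\label{eq:constants}
[\rho_n]=1,\qquad[\rho_n|s_n|^2]=I_n.
\end{equation}
The function $[\rho_{n+1}]$ is the density of $x_1-x_2$ under $|\Psi|^2$, while $[\sigma_n]=\int g_u\dd\nu(u)\leq Q_n$ by \eqref{eq:g}. Their difference $f=[\rho_{n+1}-\sigma_n]$ therefore satisfies
\begin{equation}\label{eq:f}
\langle U\rangle_\Psi-\int D(U,u)\dd\nu(u)=\int_{\R^2}Uf\qquad\text{and}\qquad[\rho_{n+1}]\leq|f|+Q_n.
\end{equation}

Since $\nabla_x\sigma_n=\sigma_ns_n$, we have
\begin{equation*}
\nabla_x(\rho_{n+1}-\sigma_n)=\rho_{n+1}(s_{n+1}-s_n)+(\rho_{n+1}-\sigma_n)s_n.
\end{equation*}
This function is integrable, because $\int\sigma_n|s_n|=\int|\nabla_x\rho_n|<\infty$. Thus $f\in W^{1,1}(\R^2)$ and $\nabla f=[\nabla_x(\rho_{n+1}-\sigma_n)]$. By the definitions of $A_n$ and $B_n$,
\begin{align*}
|\rho_{n+1}-\sigma_n|&=\rho_n^{1/2}B_n^{1/2},\\
|\nabla_x(\rho_{n+1}-\sigma_n)|&\leq\rho_{n+1}^{1/2}A_n^{1/2}+\rho_n^{1/2}|s_n|B_n^{1/2}\leq\big(\rho_{n+1}+\rho_n|s_n|^2\big)^{1/2}(A_n+B_n)^{1/2}.
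\end{align*}
We apply the Cauchy--Schwarz inequality to the integrals defining $f$ and $\nabla f$. Using \eqref{eq:constants}, and then \eqref{eq:f} and \eqref{eq:Lambda}, we obtain the pointwise bounds
\begin{equation}\label{eq:pointwise}
f^2\leq[B_n],\qquad|\nabla f|^2\leq\big([\rho_{n+1}]+I_n\big)[A_n+B_n]\leq\big(\Lambda+|f|\big)[A_n+B_n].
\end{equation}

\subsection*{Step 4: Conclusion}
The factor $\Lambda+|f|$ disappears when we take a square root. Set
\begin{equation*}
\phi=\sqrt{\Lambda+|f|}-\sqrt\Lambda.
\end{equation*}
Since $\Lambda\geq1$ we have $0\leq\phi\leq|f|/2$, and the chain rule gives $|\nabla\phi|^2\leq\frac14|\nabla f|^2/(\Lambda+|f|)$. By \eqref{eq:pointwise} and \eqref{eq:pigeonhole}, it follows that $\phi\in H^1(\R^2)$ with
\begin{equation*}
\|\phi\|_{H^1}^2\leq\frac12\int(A_n+B_n)\leq\frac\Lambda N.
\end{equation*}
The hypothesis on $U$ then gives $\int|U|\phi^2\leq M\Lambda/N$. Since $|f|=\phi^2+2\sqrt\Lambda\,\phi$, one more application of the Cauchy--Schwarz inequality yields
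\begin{equation*}
\int|U||f|\leq\int|U|\phi^2+2\left(\Lambda\|U\|_1\int|U|\phi^2\right)^{1/2}\leq\Lambda\left(\frac MN+2\sqrt{\frac{\|U\|_1M}N}\right).
\end{equation*}
In view of \eqref{eq:f} and the definition of $\Lambda$, this proves \eqref{eq:two_body}.\qed

\end{document}
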